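\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[final]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\Cross}{\textup{Cross}}
\newcommand{\Frame}{\textup{Frame}}
\newcommand{\Th}{T^{\leftrightarrow}}
\newcommand{\Tv}{T^{\updownarrow}}

\title{Averaged thresholds in planar Gaussian field percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

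\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a continuous stationary centered Gaussian field on $\R^2$ whose covariance is
non-negative, has the symmetries of the square, and is $O(|x|^{-\beta})$ for some $\beta>2$. We give
a short, self-contained proof that $\{f\geq-\ell\}$ has exactly one unbounded component when
$\ell>0$ and none when $\ell\leq0$, and that for $\ell>0$ crossing probabilities tend to one
exponentially fast. This contains a theorem of Alejandro Rivera. The main step is to average a
crossing threshold over $N$ translations. The average has variance $O(1/\ln N)$, and no information
on percolation is needed to prove this. Exponential decay then follows from a Peierls argument at a
single scale.
\end{abstract}

\begin{small}
\tableofcontents
\end{small}

\section{Introduction}

\subsection{On earlier proofs of the phase transition and the approach taken here}

Consider a continuous stationary centered Gaussian field $f$ on $\R^2$. In this setting the
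Harris--Kesten theorem is the statement that $\{f\geq-\ell\}$ percolates exactly when $\ell>0$. For
positively correlated fields, the case $\ell\leq0$ goes back to Alexander \cite{Ale}, and
Russo--Seymour--Welsh (RSW) estimates to Beffara and Gayet \cite{BG}. The case $\ell>0$, with
exponential decay, was settled in \cite{RV} for the Bargmann--Fock field. It was extended to
convolutions $f=q*W$ of the white noise by Muirhead and Vanneuville \cite{MV} when $q\geq0$, and by
Rivera \cite{Riv} when only $q*q\geq0$. Related results under other assumptions are in
\cite{GV,MRV}, and in \cite{Sev,Mui24} for all dimensions.

The planar proofs of exponential decay have three parts.
\begin{itemize}
\item (Level zero) RSW estimates. In \cite{MV,Riv} these include bounds on arm events at all scales,
which rest on quasi-independence.
\item (Sharp threshold) An inequality showing that crossings become likely once $\ell>0$. To apply
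it, one must check that no small region matters much. In \cite{MV} this is done with an exploration
algorithm and the arm bounds. In \cite{Riv} it is done by moving to a torus, using Morse theory
there, and gluing paths to return to the plane. Muirhead, Rivera and Vanneuville \cite{MRV} stay in
the plane. They bound the variance of a crossing threshold in terms of the law of the saddle point
where it is attained, and prove by geometric arguments that this point delocalizes, both in the bulk
and near the boundary.
\item (Bootstrap) An induction over scales, with a decoupling error at each scale.
\end{itemize}

The purpose of this paper is to prove the main theorem of \cite{Riv} with most of this removed. There
are two simplifications. First, we never prove that a threshold is concentrated, or ask where it is
attained. We work with the \emph{average of its translates}. The expected gradient of the average is
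spread out by stationarity alone, so its variance is small (Theorem~\ref{t:key}). The average also
has the same mean as the threshold, and the mean is all we need. Second, the interpolation formula
behind this variance bound decouples any number of boxes at once, with a multiplicative error
(Lemma~\ref{l:products}). This replaces the bootstrap by a count of lattice paths. At level zero it
then suffices to have circuits along some sequence of scales, which takes less than a page. We use no
torus, arm estimate, finite-range approximation or derivative of the field.

Several ideas are borrowed. Averaging over translations to make influences small is the device of
Benjamini, Kalai and Schramm \cite{BKS} in first passage percolation. Combining interpolation with
hypercontractivity is Chatterjee's method \cite{Cha}; its application to thresholds in \cite{MRV} is
the work closest to ours. Muirhead \cite{Mui23} decouples two events by interpolating their
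thresholds, and Berger and Poisat \cite[Appendix B]{BP} obtain a multiplicative decoupling bound from
interpolation and Gr\"onwall's lemma. The FKG inequality for Gaussian vectors is due to Pitt
\cite{Pit}. The argument at level zero is Tassion's \cite{Tas}, and is included for completeness.
Finally, Duminil-Copin, Raoufi and Tassion \cite{DRT} used that argument for the random-cluster
model, and avoided the torus by a different averaging, of influences over nested rectangles.

\subsection{Assumptions, notation and statement of the theorem}

We write $|x|$ for the sup norm on $\R^2$ and set $B_r=[-r,r]^2$. Throughout, $f$ is a stationary
centered Gaussian field on $\R^2$ whose covariance $\kappa(x)=\E[f(0)f(x)]$ satisfies the following
four conditions.

\begin{condition}[Regularity and non-degeneracy]\label{c:reg}
The field $f$ is a.s.\ continuous (hence so is $\kappa$), and $\kappa(0)>0$.
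\end{condition}
\begin{condition}[Symmetry]\label{c:sym}
The function $\kappa$ is invariant under the symmetries of the square $B_1$.
\end{condition}
\begin{condition}[Decay]\label{c:dec}
For some $\beta>2$ and $C<\infty$, we have $|\kappa(x)|\leq C|x|^{-\beta}$ for all $x\neq0$.
\end{condition}
\begin{condition}[Positivity]\label{c:pos}
We have $\kappa\geq0$.
\end{condition}

\begin{remark}\label{r:rivera}
Theorem 1.9 of \cite{Riv} concerns $f=q*W$, where $W$ is the white noise and $q\in C^2(\R^2)$ is
non-zero, has the symmetries of the square, and satisfies $q*q\geq0$ and
$|q(x)|+|\nabla q(x)|=O(|x|^{-\beta})$ with $\beta>2$. Such a field meets our conditions. Indeed $q$
is even, so $\kappa=q*q$ and $\kappa(0)=\|q\|_2^2>0$. Next,
$|\kappa(x)|\leq2\|q\|_1\sup_{|y|\geq|x|/2}|q(y)|$. Finally
$\E[(f(x)-f(y))^2]\leq2\|\nabla q\|_2^2|x-y|^2$, so $f$ has a continuous version by Kolmogorov's
criterion.
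\end{remark}

Let $\Cross_\ell(R)$ be the event that $\{f>-\ell\}$ contains a path in $[0,6R]\times[0,4R]$ from
the left side to the right side. By Remark~\ref{r:rivera}, the next statement contains Theorem 1.9 of
\cite{Riv}.

\begin{theorem}\label{t:main}
Assume Conditions \ref{c:reg}--\ref{c:pos}.
\begin{enumerate}
\item For every $\ell>0$ there is $c>0$ such that $\prob[\Cross_\ell(R)]\geq1-e^{-cR}$ for all $R>0$.
\item Almost surely, each of the sets $\{f\geq-\ell\}$ and $\{f>-\ell\}$ has exactly one unbounded
connected component for all $\ell>0$, and none for all $\ell\leq0$.
\end{enumerate}
\end{theorem}

The statements about $\ell>0$ will be deduced from the following bound.

\begin{proposition}\label{p:decay}
For every $\ell>0$ there is $r\geq1$ such that, for all $R\geq11r$,
\[
\prob\big[\{f>\ell\}\textup{ contains a path from $B_r$ to $\partial B_R$}\big]\leq2^{-R/r}.
\]
\end{proposition}

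Section~\ref{s:key} contains the variance bound and states two lemmas, which are proved in
Section~\ref{s:lemmas}. Section~\ref{s:perco} proves Proposition~\ref{p:decay} and
Theorem~\ref{t:main}. Apart from elementary plane topology, we quote only the three classical facts
stated in Subsection~\ref{ss:classical}.

\section{The key estimate: Theorem \ref{t:key}}\label{s:key}

\subsection{Lipschitz functionals and thresholds}

\begin{definition}
Let $K\subset\R^2$ be compact. A functional $G:C(\R^2)\to\R$ is \textbf{$L$-Lipschitz on $K$} if it
is bounded and $|G(u)-G(u')|\leq L\max_K|u-u'|$ for all $u,u'$. It is \textbf{increasing} if
$u\leq u'$ implies $G(u)\leq G(u')$. It is \textbf{smooth} if it is a $C^\infty$ function, with
bounded derivatives of all orders, of the values of $u$ at finitely many points of $K$.
\end{definition}

For smooth $G$, let $\partial_xG$ be the partial derivative in the variable $u(x)$, which vanishes
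for all but finitely many $x$. If $G$ is smooth and $L$-Lipschitz, then
\begin{equation}\label{e:l1}
\sum_x|\partial_xG|\leq L .
\end{equation}
To see this, differentiate in a direction $h$ with $|h|\leq1$ that has the value
$\operatorname{sign}\partial_xG(u)$ at each of these points.

The \textbf{threshold} of a non-empty family of paths $\gamma$ in $K$ is
\[
T(u)=\sup_\gamma\,\min_{x\in\gamma}u(x).
\]
It is increasing and satisfies $|T(u)-T(u')|\leq\max_K|u-u'|$. The set $\{f>a\}$ contains a path of
the family if and only if $T(f)>a$. We call any event of this form a \textbf{crossing event}.

\subsection{The variance of an average of translates}

Let $\tau_vu=u(v+\cdot)$. For $z\in\Z^2$ let $k(z)=\max_{z+B_1}|\kappa|$, and let
$\Lambda=\sum_{z\in\Z^2}k(z)$. This sum is finite by Condition~\ref{c:dec}.

\begin{theorem}\label{t:key}
Let $G$ be $1$-Lipschitz on some compact set, let $V\subset\Z^2$ have $N\geq2$ elements, and let
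$F=\frac1N\sum_{v\in V}G\circ\tau_v$. Then
\[
\var F(f)\leq\frac{2\Lambda}{\ln N}.
\]
\end{theorem}

The bound does not depend on the compact set. In our application this set is larger than $V$, so the
translates overlap heavily.

\subsection{Three classical facts}\label{ss:classical}

\paragraph{Interpolation} (see \cite[Lemma 1.3.1]{Tal}). Let $X^0,X^1$ be independent centered
Gaussian vectors with covariance matrices $\Sigma^0,\Sigma^1$, and let
$X^t=\sqrt t\,X^1+\sqrt{1-t}\,X^0$. If $\Phi$ is smooth with bounded derivatives, then for $0<t<1$,
\[
\frac{d}{dt}\E[\Phi(X^t)]=\frac12\sum_{a,b}(\Sigma^1_{ab}-\Sigma^0_{ab})\,
\E[\partial_a\partial_b\Phi(X^t)].
\]

We always use this in the same way. Let $G_1,\dots,G_n$ be smooth Lipschitz functionals, let
$f,f_1,\dots,f_n$ be independent copies of the field, and set
\[
f_i^t=\sqrt t\,f+\sqrt{1-t}\,f_i,\qquad \Psi(t)=\E\Big[\prod_iG_i(f_i^t)\Big].
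\]
Each $f_i^t$ has the law of $f$, and $\E[f_i^t(x)f_j^t(y)]=t\kappa(x-y)$ for $i\neq j$. Hence
$\Psi(0)=\prod_i\E[G_i(f)]$, $\Psi(1)=\E[\prod_iG_i(f)]$, and
\begin{equation}\label{e:interp}
\Psi'(t)=\sum_{i<j}\sum_{x,y}\kappa(x-y)\,
\E\Big[\partial_xG_i(f_i^t)\,\partial_yG_j(f_j^t)\prod_{m\neq i,j}G_m(f_m^t)\Big].
\end{equation}

\paragraph{Hypercontractivity} (Nelson \cite{Nel}). Let $(X,Y)$ be a centered Gaussian vector such
that $X$ and $Y$ both have covariance $\Sigma$ and $\E[XY^{\mathsf T}]=t\Sigma$, where $0<t<1$. For
bounded measurable $\varphi$ and $\psi$,
\begin{equation}\label{e:hyper}
\E[\varphi(X)\psi(Y)]\leq\|\varphi(X)\|_{1+t}\,\|\psi(Y)\|_{1+t}.
\end{equation}
This is the dual form of the fact that the Ornstein--Uhlenbeck operator with correlation $t$ is a
contraction from $L^{1+t}$ to $L^{1+1/t}$.

\paragraph{Ergodicity} (see \cite[Theorem 6.5.4]{Adl}). For a continuous stationary Gaussian field
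whose covariance tends to $0$ at infinity, every translation invariant event has probability $0$
or~$1$.

\subsection{Smoothing and product inequalities}

By dominated convergence, the first lemma reduces all our inequalities to the smooth case.

\begin{lemma}\label{l:smooth}
Let $G$ be $L$-Lipschitz on $K$. Then $G$ is a pointwise limit of smooth functionals that are
$L$-Lipschitz on $K$, take values in $[\inf G,\sup G]$, and are increasing if $G$ is.
\end{lemma}

The second lemma gives the two correlation inequalities needed in Section~\ref{s:perco}.

\begin{lemma}\label{l:products}
For $1\leq i\leq n$, let $G_i$ be $L$-Lipschitz on $K_i$.
\begin{enumerate}
\item \textup{(FKG)} If the $G_i$ are non-negative and increasing, then
$\E[\prod_iG_i(f)]\geq\prod_i\E[G_i(f)]$. Consequently $\prob[\bigcap_iA_i]\geq\prod_i\prob[A_i]$
for all crossing events $A_1,\dots,A_n$.
\item \textup{(Decoupling)} If $G_i\geq1$ for all $i$, and
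$\kappa_{ij}=\max\{|\kappa(x-y)|:x\in K_i,\ y\in K_j\}$, then
\[
\E\Big[\prod_iG_i(f)\Big]\leq\exp\Big(L^2\sum_{i<j}\kappa_{ij}\Big)\prod_i\E[G_i(f)].
\]
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{t:key}}

\begin{proof}[Proof of Theorem \ref{t:key}]
By Lemma~\ref{l:smooth} we may assume that $G$ is smooth. Then $F$ is smooth and $1$-Lipschitz. For
$z\in\Z^2$ let
\[
Q_z=z+[0,1)^2,\qquad D_z=\sum_{x\in Q_z}|\partial_xF|,\qquad m_z=\E[D_z(f)].
\]
By \eqref{e:l1}, $D_z\leq1$ and $\sum_zm_z\leq1$. We have
$\partial_xF=\frac1N\sum_v(\partial_{x-v}G)\circ\tau_v$, and the cells $Q_{z-v}$, $v\in V$, are
disjoint. So stationarity and \eqref{e:l1} give
\begin{equation}\label{e:spread}
m_z\leq\frac1N\sum_{v\in V}\ \sum_{x\in Q_{z-v}}\E|\partial_xG(f)|\leq\frac1N .
\end{equation}
Now apply \eqref{e:interp} with $n=2$ and $G_1=G_2=F$, and group the points by cells:
\[
\var F(f)\leq\int_0^1\sum_{z,w\in\Z^2}k(z-w)\,\E\big[D_z(f_1^t)D_w(f_2^t)\big]\,dt .
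\]
By \eqref{e:hyper} and $0\leq D_z\leq1$, the expectation is at most
\[
(m_zm_w)^{\frac1{1+t}}\leq\tfrac12\Big(m_z^{\frac2{1+t}}+m_w^{\frac2{1+t}}\Big)
\leq\tfrac12(m_z+m_w)\,N^{-\frac{1-t}2},
\]
where the last step uses \eqref{e:spread} and $\frac2{1+t}\geq1+\frac{1-t}2$. Summing over $z$ and
$w$,
\[
\var F(f)\leq\Lambda\int_0^1N^{-\frac{1-t}2}\,dt\leq\frac{2\Lambda}{\ln N}.\qedhere
\]
\end{proof}

\section{Proof of Lemmas \ref{l:smooth} and \ref{l:products}}\label{s:lemmas}

\begin{proof}[Proof of Lemma \ref{l:smooth}]
Given $\delta>0$, cover $K$ by open balls of radius $\delta$ centered at the points of a finite set
$S\subset K$. Choose continuous functions $\chi_x\geq0$, $x\in S$, supported in these balls and
summing to $1$ on $K$. Let $\rho$ be a smooth probability density on $\R^S$ supported in
$[-\delta,\delta]^S$, and set
\[
G_\delta(u)=\int_{\R^S}G\Big(\sum_{x\in S}(u(x)+a_x)\chi_x\Big)\rho(a)\,da .
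\]
This is the convolution of a bounded function of $(u(x))_{x\in S}$ with a test function, so it is
smooth. It inherits the bounds, the Lipschitz constant and the monotonicity of $G$. Finally
$|G_\delta(u)-G(u)|\leq L(\delta+\omega(\delta))$, where $\omega$ is the modulus of continuity of $u$
on $K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:products}]
We may assume that the $G_i$ are smooth. In the first case every factor in \eqref{e:interp} is
non-negative, so $\Psi(1)\geq\Psi(0)$. The statement on events follows because the indicator of
$\{T>a\}$ is the limit of the increasing Lipschitz functionals $\min(1,s(T-a)_+)$ as $s\to\infty$.

In the second case \eqref{e:l1} gives $\sum_x|\partial_xG_i|\leq L\leq LG_i$. Hence \eqref{e:interp}
yields $\Psi'\leq\big(L^2\sum_{i<j}\kappa_{ij}\big)\Psi$, and we integrate $\Psi'/\Psi$ from $0$
to $1$.
\end{proof}

\section{Proof of Proposition \ref{p:decay} and Theorem \ref{t:main}}\label{s:perco}

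We use without comment that the law of $f$ is invariant under translations, under the symmetries of
the square, and under $f\mapsto-f$.

\subsection{Crossing estimates at level zero}

For a rectangle $Q$ with sides parallel to the axes, let $\Th_Q$ and $\Tv_Q$ be the thresholds of its
left-right and top-bottom crossings. Planar duality reads
\begin{equation}\label{e:dual}
\Th_Q(u)=-\Tv_Q(-u)\qquad\text{for all }u\in C(\R^2).
\end{equation}
The inequality $\leq$ holds because any two such crossings meet. For the converse, let $a>\Th_Q(u)$
and triangulate $Q$ so finely that $u$ varies by at most $\varepsilon$ along each edge. No left-right
path of edges has $u\geq a+\varepsilon$ at all its vertices. By the Hex theorem, some top-bottom path
has $u<a+\varepsilon$ at all its vertices, so $-\Tv_Q(-u)\leq a+2\varepsilon$.

\begin{lemma}\label{l:square}
If $Q$ is a square, then $\prob[\Th_Q(f)>0]=1/2$.
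\end{lemma}

\begin{proof}
By \eqref{e:dual} the law of $\Th_Q(f)$ is symmetric, so it suffices to rule out an atom at $0$. Let
$X=\int_Qf$. By Conditions \ref{c:reg} and \ref{c:pos}, $\E[Xf(y)]=\int_Q\kappa(x-y)\,dx>0$ for all
$y\in Q$. Thus $\E[X^2]>0$, and the continuous function $h=\E[Xf(\cdot)]/\E[X^2]$ is positive on $Q$.
Write $f=g+Xh$, so that $g$ is independent of $X$. Given $g$, the map $s\mapsto\Th_Q(g+sh)$ is
strictly increasing and has at most one zero. Since $X$ has no atoms, the claim follows.
\end{proof}

Consider the four images of $[-4R,4R]\times[R,2R]$ under rotations by multiples of $\pi/2$. A
\textbf{frame} of size $R$ is a union of four paths, one crossing each of these rectangles
lengthwise. It is connected, it contains a circuit separating $\{|x|<R\}$ from $\{|x|>2R\}$, and it
meets every frame of size $2R$. Let $\Frame_\ell(R)$ be the event that $\{f>-\ell\}$ contains a frame
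of size $R$.

\begin{lemma}[after Tassion \cite{Tas}]\label{l:frame}
There is $c_0>0$ such that $\prob[\Frame_0(R)]\geq c_0$ for arbitrarily large values of $R$.
\end{lemma}

\begin{proof}
All paths in this proof lie in $\{f>0\}$. Let $p_s(I)$ be the probability that a path in $B_s$ joins
the left side to $\{s\}\times I$. By Lemma~\ref{l:square} and reflection, $p_s([0,\infty))\geq1/4$.

\smallskip
\textit{Step 1: choice of a scale.} For $\alpha>0$, call $(s,\alpha)$ \emph{good} if
$p_s([\alpha,\infty))\geq1/8$. This forces $\alpha\leq s$. Since $\{f>0\}$ is open,
$p_s([\alpha,\infty))\to p_s([0,\infty))$ as $\alpha\downarrow0$, so every $s$ belongs to a good
pair. Start from a good pair with $s$ as large as we wish, and iterate
$(s,\alpha)\mapsto(3s/2,2\alpha)$. Eventually $\alpha>s$, so at some step a good pair $(2n,\alpha)$
is followed by a pair $(3n,2\alpha)$ that is not good. We obtain arbitrarily large real numbers $n$,
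and $\alpha\in(0,2n]$, such that
\[
p_{2n}([\alpha,\infty))\geq1/8\qquad\text{and}\qquad p_{3n}([0,2\alpha])\geq1/8 .
\]

\textit{Step 2: crossing an $8n\times7n$ rectangle.} Each of the following seven paths exists with
probability at least $1/8$.
\begin{itemize}
\item Four left-right crossings of $B_{2n}$, having an endpoint in $\{2n\}\times[\alpha,2n]$ and in
its three images under reflections in the axes, respectively.
\item A top-bottom crossing of $B_{2n}$.
\item A path in $(-n,-\alpha)+B_{3n}$ from its left side to $\{2n\}\times[-\alpha,\alpha]$.
\item A path in $(n,-\alpha)+B_{3n}$ from its right side to $\{-2n\}\times[-\alpha,\alpha]$.
\end{itemize}
By FKG they all exist with probability at least $8^{-7}$. They all lie in
$Q=[-4n,4n]\times[-3n-\alpha,4n-\alpha]$. The union $Y$ of the first five is connected, and contains
a path from $\{2n\}\times[\alpha,2n]$ to $\{2n\}\times[-2n,-\alpha]$. This path and the sixth both
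lie in the rectangle $Q\cap\{x_1\leq2n\}$. The sixth starts on the left side of that rectangle and
ends on its right side, between the two endpoints of the other path. Hence it meets $Y$. By symmetry
so does the seventh, and $Q$ is crossed from left to right.

\smallskip
\textit{Step 3: building the frame.} Among the rectangles $[jn,(j+8)n]\times[0,7n]$ with
$0\leq j\leq48$, any two consecutive ones overlap in a square. Left-right crossings of these
rectangles and top-bottom crossings of these squares together cross $[0,56n]\times[0,7n]$ lengthwise.
By FKG the lemma holds with $R=7n$ and $c_0=(8^{-7\cdot49}\,2^{-48})^4$.
\end{proof}

\subsection{Exponential decay: an application of Theorem \ref{t:key}}

\begin{proof}[Proof of Proposition \ref{p:decay}]
Fix $\ell>0$. For $r>1$, let $T_r$ be the threshold of the paths in $B_{5r}$ from $B_r$ to
$\partial B_{5r}$, and let
\[
G_r=\min\big(\ell,\max(T_r,0)\big).
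\]
This functional is $1$-Lipschitz on $B_{5r}$ and takes values in $[0,\ell]$.

\smallskip
\textit{Step 1: $\liminf_{r\to\infty}\E[G_r(f)]=0$.} Let $2r$ be one of the scales of
Lemma~\ref{l:frame}. Let $V=\{v\in\Z^2:|v|<r\}$, and let $F$ be the average of $G_r\circ\tau_v$ over
$v\in V$. For $v\in V$, a path from $v+B_r$ to $v+\partial B_{5r}$ goes from $\{|x|<2r\}$ to
$\{|x|>4r\}$, so it meets every frame of size $2r$. Therefore $F(f)=0$ whenever $\{f<0\}$ contains
such a frame, which has probability at least $c_0$. Since $\E[F(f)]=\E[G_r(f)]$,
Theorem~\ref{t:key} gives
\[
c_0\,\E[G_r(f)]^2\leq\var F(f)\leq\frac{2\Lambda}{\ln\#V}.
\]
The right-hand side tends to $0$ as $r\to\infty$.

\smallskip
\textit{Step 2: many bad sites are unlikely.} Call $z\in\Z^2$ \emph{bad} if $G_r(\tau_{rz}f)=\ell$.
Let $M=2\cdot8^{400}$ and
\[
H_z=1+\frac M\ell\,G_r\circ\tau_{rz}.
\]
Then $H_z$ is $(M/\ell)$-Lipschitz on $K_z=rz+B_{5r}$, it is at least $1$, and $H_z(f)\geq M$ if $z$
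is bad. Let $Z\subset\Z^2$ be a finite set of sites that are all congruent modulo $20$. For distinct
$z,z'\in Z$, the boxes $K_z$ and $K_{z'}$ are at distance at least $r|z-z'|/2$. In the notation of
Lemma~\ref{l:products}, Condition~\ref{c:dec} therefore gives
$\sum_{z'\in Z\setminus\{z\}}\kappa_{zz'}\leq C'r^{-\beta}$, where
$C'=2^\beta C\sum_{w\in\Z^2\setminus\{0\}}|w|^{-\beta}$. By the decoupling inequality,
\[
M^{\#Z}\,\prob[\text{all sites of $Z$ are bad}]\leq\E\Big[\prod_{z\in Z}H_z(f)\Big]
\leq\Big[e^{C'M^2\ell^{-2}r^{-\beta}}\Big(1+\frac M\ell\E[G_r(f)]\Big)\Big]^{\#Z}.
\]
By Step 1 we can fix $r$ so that the last bracket is at most $2$. The probability is then at most
$8^{-400\,\#Z}$. Any $n$ sites include at least $n/400$ that are congruent modulo $20$. So any $n$
given sites are all bad with probability at most $8^{-n}$.

\smallskip
\textit{Step 3: counting paths.} Let $R\geq11r$, and suppose that $\{f>\ell\}$ contains a path
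$\gamma$ from $B_r$ to $\partial B_R$. Consider the sites $z$ such that $rz+B_r$ meets $\gamma$. They
are all bad, because $\gamma$ has diameter at least $10r$ and so also meets $\partial K_z$. They form
a nearest-neighbor connected set. Indeed, the sites with $x\in rz+B_r$ form a lattice rectangle for
each point $x$, and the rectangles of two points at distance at most $r$ overlap. This set contains
$0$ and a site with $|z|\geq R/r-1$. Hence there is a self-avoiding path of $n=\lceil R/r\rceil$ bad
sites starting at $0$. There are at most $4^n$ candidates for this path, so the probability is at
most $4^n8^{-n}\leq2^{-R/r}$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\ell>0$, and let $r$ be given by Proposition~\ref{p:decay} at level $\ell/2$. Let
$Q=[0,a]\times[0,b]$ with $b\geq11r$. If $\{f>-\ell\}$ has no left-right crossing of $Q$, then
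$\Tv_Q(-f)\geq\ell$ by \eqref{e:dual}, so $\{-f>\ell/2\}$ crosses $Q$ from bottom to top. This
crossing starts in one of the boxes $(jr,0)+B_r$ with $0\leq j\leq a/r$, and reaches
$(jr,0)+\partial B_b$. Therefore
\begin{equation}\label{e:rect}
\prob\big[\{f>-\ell\}\text{ has no left-right crossing of }Q\big]\leq(1+a)\,2^{-b/r}.
\end{equation}

\textit{Step 1: crossing probabilities.} By \eqref{e:rect}, the first statement holds for all $R$
larger than some $R_0$. By continuity, $f>-\ell$ on a short enough segment with positive probability.
By FKG, $f>-\ell$ on $[0,6R_0]\times\{0\}$ with some probability $p>0$. Thus
$\prob[\Cross_\ell(R)]\geq p$ for all $R\leq R_0$, and it suffices to decrease $c$ so that
$e^{-cR_0}\geq1-p$.

\smallskip
\textit{Step 2: positive levels.} By \eqref{e:rect} and the Borel--Cantelli lemma, almost surely, for
every integer $m\geq1$, the event $\Frame_{1/m}(2^j)$ occurs for all large $j$. Given $\ell>0$, take
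$m\geq1/\ell$. Frames of sizes $2^j$ and $2^{j+1}$ meet, so the union of these frames is an unbounded
connected subset of $\{f>-\ell\}$. It meets every unbounded connected subset of the plane. Hence
$\{f>-\ell\}$ and $\{f\geq-\ell\}$ each have exactly one unbounded component.

\smallskip
\textit{Step 3: non-positive levels.} Let $A$ be the event that every bounded set is surrounded by a
circuit in $\{f<0\}$. It occurs as soon as $\{f<0\}$ contains frames of arbitrarily large size, so
$\prob[A]\geq c_0$ by Lemma~\ref{l:frame} and Fatou's lemma. Since $A$ is translation invariant,
ergodicity gives $\prob[A]=1$. On $A$, every connected subset of $\{f\geq0\}$ is bounded, and this
covers all $\ell\leq0$.
\end{proof}

\end{document}
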